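\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\operatorname{D}^{\mathrm b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\numberwithin{equation}{section}

\title{Tilting Bundles and Flips of Rational Curves}
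\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct tilting bundles that have only degrees zero and one on prescribed rational curves, and carry them across flips. This gives new cases of the existence problem for tilting bundles on toric varieties, and tilting bundles on the Fano models of blow-ups of $\PP^4$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{King}, A.~King conjectured that a smooth complete toric variety has a tilting bundle which is a sum of line bundles. L.~Hille and M.~Perling found a counterexample among surfaces \cite{HP06}, and A.~Efimov found Fano counterexamples \cite{Efi}. What survives of the conjecture is the following.

\begin{question}\label{q}
Does every smooth projective toric variety have a tilting bundle?
\end{question}

Hille and Perling showed that every rational surface has one \cite{HP14}. The answer is also positive for toric Fano varieties of dimension at most four \cite{Ueh,PN}. Recently, it was shown in \cite{Bl} that tilting bundles persist under blowing up a smooth center that has one. That paper conjectures that every smooth projective rational threefold with $b_3=0$ has a tilting bundle, which would answer Question~\ref{q} in dimension three.

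Blow-ups and projective bundles do not reach all toric varieties. Y.~Kawamata's construction of full exceptional collections \cite{Kaw} also passes through flips, and the functor attached to a flip rarely preserves local freeness. In this paper, we overcome that difficulty for standard flips whose flipped locus is ruled by $\PP^1$. The point is to control the splitting type of a tilting bundle while it is being built.

Call a vector bundle \emph{balanced} on a rational curve if its pullback to $\PP^1$ is a sum of copies of $\cO$ and $\cO(1)$. A \emph{tower} is a composition of projective bundles and of blow-ups along smooth centers that have tilting bundles. A rational curve on a tower is \emph{linear} if some step contracts it, and the first step to do so sees it as a line in a fiber. Precise definitions are in Section~\ref{sec:prelim}.

\begin{introtheorem}\label{thm:balanced}
Let $Y\to Y_0$ be a tower and let $T_0$ be a tilting bundle on $Y_0$. Let $\cC$ be a bounded set of rational curves on $Y$. Assume that each curve in $\cC$ either is linear, or projects to a non-constant curve in $Y_0$ on which $T_0$ is balanced. Then $Y$ has a tilting bundle that is balanced on every curve in $\cC$.
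\end{introtheorem}

\begin{introtheorem}\label{thm:flip}
Let $Y$ and $\cC$ be as in Theorem~\ref{thm:balanced}. Let $X\dashrightarrow Y$ be a standard flip or flop whose exceptional locus in $Y$ is a disjoint union of $\PP^1$-bundles. If the bases of these bundles have tilting bundles and their fibers belong to $\cC$, then $X$ has a tilting bundle.
\end{introtheorem}

A \emph{toric tower} is a variety obtained from a point by projectivizing sums of line bundles and blowing up orbit closures, any number of times and in any order.

\begin{introcor}\label{cor:intro}
The following smooth complex projective varieties have tilting bundles:
\begin{itemize}
\item toric threefolds obtained from a toric tower by Atiyah flops of any set of disjoint invariant curves;
\item toric varieties of any dimension admitting a toric standard flip to a toric tower, with flipped locus a disjoint union of $\PP^1$-bundles;
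\item the Fano model of the blow-up of $\PP^4$ at $r\leq 8$ general points.
\end{itemize}
\end{introcor}

The cases $r=7$ and $r=8$ deserve mention. The first is the variety of lines on an intersection of two quadrics in $\PP^6$. The second has Picard number nine and is a moduli space of rank two sheaves on a del Pezzo surface of degree one. All elementary contractions of these fourfolds are small \cite{AC,CCF}, so neither is a blow-up along a smooth center or a projective bundle.

Our results fall short of answering Question~\ref{q}, even for threefolds. They allow arbitrarily many blow-ups and arbitrarily many simultaneous flips, but only one round of flips. Remark~\ref{rem:limit} shows where the argument stops.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb C$. Varieties are smooth and projective unless they are introduced as open subsets or parameter spaces. We write $\Db(X)$ for the bounded derived category of coherent sheaves, and all functors are derived. An object is \emph{built from} a list of objects if it is an iterated extension of finite sums of them.

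\subsection{Silting objects and gluing}

An object $T$ of a triangulated category $\cD$ is \emph{silting} if $\Hom(T,T[i])=0$ for $i>0$ and no proper thick subcategory of $\cD$ contains $T$. A \emph{tilting bundle} on $X$ is a vector bundle that is silting in $\Db(X)$. The dual of a tilting bundle is a tilting bundle, and so is its twist by a line bundle.

We say that $K$ is \emph{$T$-pure} if $\Hom(T,K[i])=0$ for all $i\neq 0$. Recall that $T\in\Db(X)$ is a vector bundle in degree zero if and only if $\cO_x$ is $T$-pure for every closed point $x$.

We index semiorthogonal decompositions as
\[
\Db(X)=\langle \cA_r,\ldots,\cA_1,\cA_0\rangle,\qquad \Hom(\cA_i,\cA_j)=0\ \text{ for } i<j.
\]
The subcategories $\cD_j:=\langle\cA_j,\ldots,\cA_0\rangle$ are admissible. Every object $K$ has a functorial filtration
\[
0=K_{\leq -1}\to K_{\leq 0}\to\cdots\to K_{\leq r}=K
\]
in which the cone $K^{(j)}$ of $K_{\leq j-1}\to K_{\leq j}$ lies in $\cA_j$.

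Gluing of silting objects is well known, see \cite{AI,Bon,LVY}. It generalizes the universal extensions of \cite{HP14}, and it is combined with bounds on fibers in \cite{Bl} to produce vector bundles. We need to test against more objects than points, so we give the argument in that form.

\begin{lemma}\label{lem:glue}
Let $P_j$ be a silting object of $\cA_j$ for $0\leq j\leq r$. There is a silting object $T$ of $\Db(X)$ with the following property. If $K$ is $P_0$-pure and, for all $j\geq1$,
\begin{enumerate}
\item $\Hom(P_j,K[i])=0$ for $i<0$, and
\item $\Hom(P_j,K^{(j)}[i])=0$ for $i>0$,
\end{enumerate}
then $K$ is $T$-pure.
\end{lemma}

\begin{proof}
We construct silting objects of $\cD_0,\cD_1,\ldots$ in turn, starting with $P_0$. Suppose that $T$ is silting in $\cD_{j-1}$ and that every $K$ as in the statement is $T$-pure. Put $P=P_j$. There is a triangle
\[
P'\to P\to G\to P'[1],\qquad G\in\cD_{j-1},\quad P'\in{}^{\perp}\cD_{j-1}.
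\]
The bounded co-$t$-structure of $T$, see \cite{AI,Bon}, gives a triangle $G'\to G\to G''\to G'[1]$. Here $G'$ is built from summands of the $T[a]$ with $a\leq0$, and $G''$ is built from summands of the $T[a]$ with $a\geq1$. Let $Q$ be the fiber of $P\to G''$. By the octahedral axiom, there are two triangles
\begin{gather}
G''[-1]\to Q\to P\to G'',\label{eq:first}\\
P'\to Q\to G'\to P'[1].\label{eq:second}
\end{gather}

Let $i>0$. From \eqref{eq:first} we get $\Hom(T,Q[i])=0$, and from \eqref{eq:second} we get $\Hom(Q,T[i])=0$. For $\Hom(Q,Q[i])$, use \eqref{eq:second} in the source and \eqref{eq:first} in the target. The groups $\Hom(P',G''[i-1])$ and $\Hom(G',P[i])$ vanish by semiorthogonality. The group $\Hom(G',G''[i-1])$ vanishes because $T$ is silting. Finally, $\Hom(P',P[i])\cong\Hom(P,P[i])=0$. As $T\oplus Q$ generates $P$, it is silting in $\cD_j$.

Now take $K$ as in the statement. For $i<0$, we have $\Hom(G''[-1],K[i])=0$, so (1) and \eqref{eq:first} give $\Hom(Q,K[i])=0$. For $i>0$, we have $\Hom(G',K[i])=0$. Since $P'\in\cD_j\cap{}^{\perp}\cD_{j-1}$, condition (2) gives
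\[
\Hom(P',K[i])\cong\Hom(P',K^{(j)}[i])\cong\Hom(P,K^{(j)}[i])=0.
\]
Thus $\Hom(Q,K[i])=0$ by \eqref{eq:second}, and $K$ is $(T\oplus Q)$-pure.
\end{proof}

\subsection{Towers and rational curves}

\begin{definition}
A morphism $\pi:X\to Y$ is \textbf{elementary} if, for some $c\geq2$, it is one of the following:
\begin{enumerate}
\item the projectivization of a vector bundle of rank $c$;
\item the blow-up of a smooth connected subvariety $Z$ of codimension $c$ that has a tilting bundle.
\end{enumerate}
A \textbf{tower} is a sequence $Y=Y_s\to\cdots\to Y_1\to Y_0$ of elementary morphisms.
\end{definition}

In the first case, put $Z=Y$ and $E=X$, and let $\cO_\pi(1)$ be the relative hyperplane bundle. In the second, let $E$ be the exceptional divisor and put $\cO_\pi(1)=\cO(-E)$. In both cases write $\iota:E\to X$ and $\rho:E\to Z$ for the natural maps, and set
\[
\Theta_j(M):=\iota_*\rho^*M\otimes\cO_\pi(-j).
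\]
D.~Orlov \cite{Orl} proved that $\pi^*$ and the $\Theta_j$ are fully faithful and that
\begin{equation}\label{eq:orlov}
\Db(X)=\langle\Theta_{c-1}\Db(Z),\ldots,\Theta_1\Db(Z),\pi^*\Db(Y)\rangle.
\end{equation}
For $j\geq1$, we write the components of $K$ as $K^{(j)}=\Theta_j(K_j)$. The functors $K\mapsto K_j$ commute with restriction to open subsets of $Y$. They are Fourier--Mukai functors \cite{Kuz}, and hence have bounded cohomological amplitude.

\begin{definition}
A \textbf{rational curve} on $X$ is a non-constant morphism $g:\PP^1\to X$. A set of rational curves is \textbf{bounded} if all its members occur in finitely many families $\PP^1\times H\to X$, with each $H$ of finite type. A vector bundle $T$ is \textbf{balanced} on $g$ if $g^*T\cong\cO^{\oplus a}\oplus\cO(1)^{\oplus b}$ for some $a,b\geq0$.

Let $g$ be a rational curve on the top of a tower with steps $\pi_i:Y_i\to Y_{i-1}$, and let $g_i$ be its projection to $Y_i$. We call $g$ \textbf{linear} if, for some $i$, the map $g_{i-1}$ is constant and $g_i^*\cO_{\pi_i}(1)$ has degree one.
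\end{definition}

In the last situation, $g_i$ is an isomorphism onto a line in a fiber of $\pi_i$. Note that linearity depends only on the numerical class of $g_*[\PP^1]$.

\begin{lemma}\label{lem:test}
A vector bundle $T$ is balanced on $g$ if and only if $g_*\cO$ and $g_*\cO(-1)[1]$ are $T$-pure.
\end{lemma}

\begin{proof}
Let $\cO(d)$ be a summand of $g^*T$. By adjunction, the two purity conditions on it read $\HH^1(\cO(-d))=0$ and $\HH^0(\cO(-d-1))=0$. These say $d\leq1$ and $d\geq0$.
\end{proof}

\subsection{Standard flips}\label{subsec:flips}

Let $B$ be a variety carrying vector bundles $V$ and $V'$ of ranks $m+1\geq 2$ and $2$. Suppose that $S=\PP(V)$ is embedded in $X$ with normal bundle $V'\otimes\cO(-1)$, and that $S'=\PP(V')$ is embedded in $Y$ with normal bundle $V\otimes\cO(-1)$. Suppose that the two blow-ups agree,
\[
X\xleftarrow{\ p\ }\widetilde X\xrightarrow{\ q\ }Y,
\]
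with exceptional divisor $D=S\times_BS'$ and $\cO(D)|_D=\cO(-1,-1)$. This is the \emph{standard flip} $X\dashrightarrow Y$ of Theorem~\ref{thm:flip}. It is a flop when $m=1$, and it is the Atiyah flop when, in addition, $B$ is a point.

Put $\Phi:=p_*q^*$. For $M\in\Db(B)$, let $\Psi_j(M)$ be the pullback of $M$ to $S$, twisted by $\cO(-j)$ and pushed forward to $X$. By \cite{BO} and \cite[Theorem~A]{BFR}, these functors are fully faithful and
\begin{equation}\label{eq:flip}
\Db(X)=\langle\Psi_{m-1}\Db(B),\ldots,\Psi_1\Db(B),\Phi\Db(Y)\rangle.
\end{equation}
We allow $B$ to be disconnected, with $m$ depending on the component. The statement is local around the centers, so each component then contributes its own factors to \eqref{eq:flip}. Factors from different components have disjoint supports and are orthogonal.

\section{Balanced tilting bundles}

We first bound the components in \eqref{eq:orlov}. Let $\pi:X\to Y$ be elementary. A coherent sheaf $\cF$ on $X$ is \emph{$\pi$-regular} if $R^i\pi_*(\cF\otimes\cO_\pi(-i))=0$ for all $i>0$. This holds if the support of $\cF$ is finite over $Y$. It also holds for the structure sheaf of a line in a fiber.

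Let $\cU$ be the class of objects $K\in\Db(X)$ such that $K_1,\ldots,K_{c-1}$ have cohomology only in degrees $\leq-1$. It is closed under extensions and under $[1]$.

\begin{lemma}\label{lem:regular}
If $\cF$ is $\pi$-regular, then $\cF$ and $\cF\otimes\cO_\pi(-1)[1]$ belong to $\cU$.
\end{lemma}

\begin{proof}
The question is local on $Y$. We may therefore assume that $Y$ is affine and that $c$ sections of $\cO(1):=\cO_\pi(1)$ embed $X$ in $\PP^{c-1}\times Y$.

We claim that $\cO(-j)[j]\in\cU$ for all $j\geq0$. For $j=0$, the components in question are zero. For $1\leq j\leq c-1$, the sheaf $\cO(-j)$ is built from $\cO$ and $\Theta_1(\cO_Z),\ldots,\Theta_j(\cO_Z)$, so its components lie in degree zero. For $j\geq c$, the Koszul complex
\[
0\to\cO(-j)\to\cO(-j+1)^{\oplus c}\to\cdots\to\cO(-j+c)\to0
\]
shows that $\cO(-j)[j]$ is built from the objects $\cO(-j+i)[j-i+1]$ with $1\leq i\leq c$. The claim follows by induction.

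By Mumford's lemma, $\cF$ is globally generated. Choose a surjection $\cO^{\oplus a_0}\to\cF$ that is also onto on global sections, and let $\cF'$ be its kernel. Then $\HH^1(\cF')=0$. For $i\geq2$, the outer terms of
\[
\HH^{i-1}(\cF(1-i))\to\HH^i(\cF'(1-i))\to\HH^i(\cO(1-i))^{\oplus a_0}
\]
vanish. For the right-hand term, use that $\cO(-j)$ has no higher cohomology when $0\leq j\leq c-1$, and that the fibers of $\pi$ have dimension at most $c-1$. Thus $\cF'(1)$ is $\pi$-regular. Iterating, we obtain a resolution
\[
\cdots\to\cO(-2)^{\oplus a_2}\to\cO(-1)^{\oplus a_1}\to\cO^{\oplus a_0}\to\cF\to0.
\]
So, for every $t$, the sheaf $\cF$ is built from the $\cO(-j)[j]$ with $0\leq j<t$ and from one sheaf shifted by $[t]$. The latter lies in $\cU$ when $t$ is large, because the component functors have bounded amplitude. Hence $\cF\in\cU$. The same resolution, twisted by $\cO(-1)$, gives $\cF(-1)[1]\in\cU$.
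\end{proof}

To produce a vector bundle, it would be enough to know that the components of $\cO_x$ lie in degrees $\leq0$. Lemma~\ref{lem:regular} has one degree to spare, and we spend it on the shifted sheaf in Lemma~\ref{lem:test}.

\begin{proposition}\label{prop:step}
Let $\pi:X\to Y$ be elementary, let $T_Y$ be a tilting bundle on $Y$, and let $\cC$ be a bounded set of rational curves on $X$. Assume that each $g\in\cC$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\pi g$ is non-constant and $T_Y$ is balanced on it;
\item[(b)] $g$ is an isomorphism onto a line in a fiber of $\pi$.
\end{enumerate}
Then $X$ has a tilting bundle that is balanced on every $g\in\cC$.
\end{proposition}

\begin{proof}
Call $K$ a \emph{test object} if it is $\cO_x$ for a closed point $x$, or if it is $g_*\cO$ or $g_*\cO(-1)[1]$ for some $g\in\cC$. Every test object lies in $\cU$. Indeed, $\cO_x$ and $g_*\cO$ are $\pi$-regular. In case (a), so is $g_*\cO(-1)$. In case (b), we have $g_*\cO(-1)=g_*\cO\otimes\cO_\pi(-1)$. Thus Lemma~\ref{lem:regular} covers all cases.

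Let $T_Z$ be a tilting bundle on $Z$. We claim that, after twisting it by a sufficiently negative power of an ample line bundle,
\begin{equation}\label{eq:serre}
\Hom(T_Z,K_j[i])=0\qquad\text{for } i\geq0,\ j\geq1,\ \text{and all test objects }K.
\end{equation}
Since $K_j$ lies in degrees $\leq-1$, it suffices that $T_Z^\vee\otimes\mathcal H^a(K_j)$ have no higher cohomology for each $a$. When $K=\cO_x$, these sheaves are supported at $\pi(x)$, so this is automatic. For the other test objects, stratify the parameter spaces $H$ so that they are smooth. By base change, the objects $K_j$ arising from one family of test objects are derived fibers of one bounded coherent complex on $Z\times H$. By generic flatness, their cohomology sheaves form a bounded family. Serre vanishing holds uniformly in such a family, and the claim follows.

Apply Lemma~\ref{lem:glue} to \eqref{eq:orlov}, with
\[
P_0=\pi^*T_Y,\qquad P_j=\Theta_j(T_Z)[1]\quad(1\leq j\leq c-1).
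\]
We check its hypotheses for a test object $K$. Condition (1) holds because $P_j$ is a sheaf placed in degree $-1$, while $K$ lies in degrees $\geq-1$. Condition (2) is \eqref{eq:serre}. Finally, $K$ is $P_0$-pure if and only if $\pi_*K$ is $T_Y$-pure. For a point, and in case (b), the object $\pi_*K$ is a skyscraper sheaf or zero. In case (a), it is $(\pi g)_*\cO$ or $(\pi g)_*\cO(-1)[1]$, and Lemma~\ref{lem:test} applies.

We obtain a silting object $T$ for which every test object is pure. Purity of the points makes $T$ a vector bundle. By Lemma~\ref{lem:test}, it is balanced on every $g\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Let $\cC_i$ be the set of non-constant projections to $Y_i$ of curves in $\cC$. It is bounded, and $T_0$ is balanced on $\cC_0$ by assumption. A curve in $\cC_i$ either projects to a curve in $\cC_{i-1}$ or is a line in a fiber of $\pi_i$. Proposition~\ref{prop:step} therefore produces, for each $i$ in turn, a tilting bundle on $Y_i$ that is balanced on $\cC_i$.
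\end{proof}

We now cross a flip. For the Atiyah flop, the local form of the next statement is the familiar fact that $\cO\oplus\cO(-1)$ on one side corresponds to $\cO\oplus\cO(1)$ on the other, see \cite{VdB}.

\begin{proposition}\label{prop:flip}
In the setting of Section~\ref{subsec:flips}, assume that $B$ has a tilting bundle and that $Y$ has a tilting bundle $T_Y$ which is balanced on every fiber of $S'\to B$. Then $X$ has a tilting bundle.
\end{proposition}

\begin{proof}
Let $T_B$ be a tilting bundle on $B$. Apply Lemma~\ref{lem:glue} to \eqref{eq:flip}, with $P_0=\Phi(T_Y^\vee)$ and $P_j=\Psi_j(T_B)$. It suffices to check the hypotheses for $K=\cO_x$. If $x\notin S$, then $\cO_x$ is the image under $\Phi$ of a skyscraper sheaf, and they are clear. So let $x\in S$. Let $F\cong\PP^m$ and $C\cong\PP^1$ be the fibers of $S$ and $S'$ over the image of $x$ in $B$.

We use the excess intersection formula \cite[Expos\'e VII]{SGA6} twice. It says that, if a smooth subvariety has smooth scheme-theoretic preimage, then the derived pullback of its structure sheaf has $\Lambda^i$ of the excess conormal bundle as its cohomology in degree $-i$.

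\emph{Purity for $P_0$.} The center of $p$ has codimension two, so the right adjoint of $\Phi$ is $q_*(p^*(-)\otimes\cO(D))$. The complex $p^*\cO_x$ is supported on $\{x\}\times C$, with cohomology $\cO$ in degree $0$ and $\cO(-1)$ in degree $-1$. Hence the right adjoint sends $\cO_x$ to an object built from $\cO_C(-1)$ and $\cO_C(-2)[1]$. Since $T_Y|_C$ has degrees $0$ and $1$, we have
\[
\HH^1(T_Y|_C(-1))=0,\qquad \HH^0(T_Y|_C(-2))=0.
\]
Both objects are therefore $T_Y^\vee$-pure, and $\cO_x$ is $P_0$-pure.

\emph{Conditions} (1) \emph{and} (2). Condition (1) holds because the $P_j$ with $j\geq1$ are sheaves. Let $\cV$ be the class of objects whose components in all the copies of $\Db(B)$ have finite support and lie in degrees $\leq0$. Condition (2) holds for objects of $\cV$, so we show that $\cO_x\in\cV$.

The class $\cV$ is closed under extensions and $[1]$. It contains the image of $\Phi$ and the sheaves $\cO_F(-j)$ for $1\leq j\leq m-1$. Write $\Omega_i:=\Omega^i_F(i)$. For $2\leq i\leq m$, the resolution
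\[
0\to\cO_F(i-m-1)\to\cdots\to\cO_F(-1)^{\oplus\binom{m+1}{i+1}}\to\Omega_i\to0
\]
shows that $\Omega_i\in\cV$.

The preimage of $C$ under $q$ is $F\times C$. The excess conormal bundle is the kernel of $\cO(0,1)^{\oplus(m+1)}\to\cO(1,1)$, which is $\Omega_1\boxtimes\cO(1)$. Thus
\[
\mathcal H^{-i}(q^*\cO_C(w))\cong\Omega_i\boxtimes\cO(i+w),\qquad 0\leq i\leq m.
\]
Apply $p_*$ to the truncation triangles of this complex. For $w=-1$, the term with $i=0$ disappears, and we get a triangle
\[
A\to\Phi(\cO_C(-1))\to\Omega_1[1]\to A[1]
\]
with $A$ built from the $\Omega_i[i]$, $i\geq2$. Hence $\Omega_1[1]\in\cV$. For $w=0$, we get a triangle
\[
A'\to\Phi(\cO_C)\to\cO_F\to A'[1]
\]
with $A'$ built from the $\Omega_i[i]$, $i\geq1$. Hence $\Omega_0=\cO_F\in\cV$.

Finally, $x$ is the zero scheme in $F$ of a regular section of $\Omega_1^\vee$. The Koszul complex of this section builds $\cO_x$ from the $\Omega_i[i]$ with $0\leq i\leq m$. All of these lie in $\cV$.
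\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Combine Theorem~\ref{thm:balanced} with Proposition~\ref{prop:flip}.
\end{proof}

In the rest of the paper, we verify the hypothesis on curves in examples. Corollary~\ref{cor:intro} collects Corollaries~\ref{cor:toric} and~\ref{cor:fano}.

\subsection{Toric varieties}

For toric towers, the hypotheses on centers and on curves hold automatically.

\begin{proposition}\label{prop:toric}
Let $Y$ be a toric tower. Every orbit closure in $Y$ is a toric tower, $Y$ is a tower over a point, and every invariant curve in $Y$ is linear. In particular, $Y$ has a tilting bundle that is balanced on all invariant curves.
\end{proposition}

\begin{proof}
We prove the first statement by induction on the number of steps. An orbit closure in $\PP(\bigoplus L_i)$ is the projectivization of a partial sum of the $L_i$ over an orbit closure in the base. In the blow-up of an orbit closure $Z$, the exceptional divisor is again the projectivization of a sum of line bundles, so the same description applies to orbit closures inside it. Any other orbit closure is the strict transform of an orbit closure $W$. It is the blow-up of $W$ along $W\cap Z$, which is empty or an orbit closure.

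By induction on the dimension, and by Theorem~\ref{thm:balanced} with $\cC$ empty, all the centers have tilting bundles. So $Y$ is a tower over a point.

Each step is surjective on cocharacter lattices. It therefore maps an invariant curve either to a fixed point or isomorphically onto an invariant curve. A positive-dimensional fiber over a fixed point is a projective space whose invariant curves are the coordinate lines. Hence every invariant curve is linear, and Theorem~\ref{thm:balanced} gives the last statement.
\end{proof}

\begin{corollary}\label{cor:toric}
Let $X\dashrightarrow Y$ be a standard flip or flop as in Section~\ref{subsec:flips}, in which all varieties and maps are toric. If $Y$ is a toric tower, then $X$ has a tilting bundle. So does every tower over $X$.
\end{corollary}

\begin{proof}
A toric $\PP^1$-bundle has an invariant section. Each component of $B$ is thus isomorphic to an orbit closure in $Y$, and has a tilting bundle by Proposition~\ref{prop:toric}. Each fiber of $S'\to B$ is numerically equivalent to an invariant fiber, so it is linear. The fibers form a bounded set, and Theorem~\ref{thm:flip} applies. The last sentence is Theorem~\ref{thm:balanced} with $\cC$ empty.
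\end{proof}

\subsection{Blow-ups of projective space}

To flip curves of higher degree, we need a suitable bundle at the bottom of the tower. It is obtained by mutation through the structure sheaf.

\begin{lemma}\label{lem:kernel}
Let $\cO\oplus W$ be a tilting bundle on $Y_0$. Assume that $W$ is globally generated and that $\HH^*(W^\vee)=0$. Let $M$ be the kernel of $\HH^0(W)\otimes\cO\to W$. Then $\cO\oplus M^\vee$ is a tilting bundle. It is balanced on every rational curve $g$ for which $\HH^0(W)\to\HH^0(g^*W)$ is onto.
\end{lemma}

\begin{proof}
The defining sequence of $M$ shows that $\cO\oplus M$ generates, that $\HH^*(M)=0$, and that $\HH^*(M^\vee)\cong\HH^0(W)^\vee$ lies in degree zero. Using $\HH^*(M)=0$ and then $\HH^*(W^\vee)=0$, we find
\[
\RHom(M,M)\cong\RHom(W[-1],M)\cong\RHom(W,W).
\]
So $\cO\oplus M$ and its dual are tilting bundles. The bundle $g^*M$ is a subbundle of a trivial bundle, so its degrees are at most $0$. The surjectivity hypothesis gives $\HH^1(g^*M)=0$, so they are at least $-1$.
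\end{proof}

By a rational normal curve in $\PP^n$, we mean a smooth rational curve of some degree $e\geq1$ that spans a $\PP^e$.

\begin{proposition}\label{prop:Pn}
Let $Y\to\PP^n$ be a tower, and let $X\dashrightarrow Y$ be a standard flip or flop whose exceptional locus in $Y$ is a finite disjoint union of smooth rational curves. If each of them is linear or maps isomorphically onto a rational normal curve, then $X$ has a tilting bundle.
\end{proposition}

\begin{proof}
By Beilinson's theorem \cite{Bei}, Lemma~\ref{lem:kernel} applies to $W=\cO(1)\oplus\cdots\oplus\cO(n)$. Rational normal curves are projectively normal, so $T_0=\cO\oplus M^\vee$ is balanced on all of them. Now use Theorem~\ref{thm:flip}.
\end{proof}

For instance, blow up $\PP^3$ repeatedly along points and smooth rational curves. Then flop disjoint $(-1,-1)$-curves that map isomorphically onto lines, conics or twisted cubics. Any projective threefold obtained in this way has a tilting bundle, as predicted by \cite[Conjecture~8.3]{Bl}.

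Now let $Y$ be the blow-up of $\PP^4$ at $r\leq8$ general points. Consider the strict transforms of the lines through two of the points and of the rational normal quartics through seven of them. These curves are pairwise disjoint and have normal bundle $\cO(-1)^{\oplus3}$. They form the exceptional locus in $Y$ of a standard flip $X_r\dashrightarrow Y$ from a smooth Fano fourfold $X_r$, the \emph{Fano model} of $Y$. See \cite{Muk,AC,CCF}.

\begin{corollary}\label{cor:fano}
The Fano fourfold $X_r$ has a tilting bundle for every $r\leq8$.
\end{corollary}

\begin{proof}
This is a case of Proposition~\ref{prop:Pn}.
\end{proof}

\begin{remark}\label{rem:limit}
A curve on $X$ that meets $S$ corresponds to a tree of rational curves on $Y$. To perform a second round of flips by this method, one would need a version of Proposition~\ref{prop:step} for trees. Let $\pi$ be the blow-up of a threefold along a smooth rational curve $L$. Let $\Gamma$ consist of two disjoint sections of the exceptional divisor, joined by a fiber. Then $\pi_*\cO_\Gamma\cong\cO_L\oplus\cO_L(-1)$. If $T|_L$ has a summand $\cO(1)$, then $\cO_\Gamma$ is not $\pi^*T$-pure. So the extension to trees is false for tilting bundles that contain $\pi^*T$ as a summand, as ours do. We do not know whether Question~\ref{q} has a positive answer for all threefolds.
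\end{remark}

\end{document}
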